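\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\R}{\mathbb R}

\title{A short proof that antipodal spherical $t$-designs of degree $s$
with $t\geq 2s-3$ are Q-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannai and Bannai showed that an antipodal spherical $t$-design of degree $s$
with $t\geq 2s-3$ carries a Q-polynomial association scheme of class $s$, and
they found its parameters. We deduce both results from one elementary lemma on
orthogonal projections. No spherical harmonics are used, and no intersection
numbers are computed.
\end{abstract}

\section{Introduction}

The theory of Delsarte, Goethals and Seidel \cite{DGS} compares two invariants
of a nonempty finite set $X\subset S^{n-1}\subset\R^n$. The \emph{degree} $s$
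counts the values $\alpha_1,\ldots,\alpha_s$ taken by the inner product
$x\cdot y$ on distinct points of $X$. The \emph{strength} is the largest $t$ for
which $X$ is a \emph{$t$-design}, meaning that each polynomial of degree at most
$t$ has the same average on $X$ as on $S^{n-1}$. Put $\alpha_0=1$, and let $D_i$
be the $(0,1)$-matrix of the relation $x\cdot y=\alpha_i$ on $X$. These matrices
are known to form a Q-polynomial association scheme in the following cases.

\smallskip\noindent
(i) $t\geq 2s-2$ (see \cite{DGS}).\\
(ii) $t\geq 2s-3$ and $X$ is \emph{antipodal}, that is, $X=-X$
(Bannai and Bannai \cite{BB}).
\smallskip

The proof of (ii) in \cite{BB} uses Gegenbauer expansions and the addition
formula to set up $(s-1)^2$ linear equations for the intersection numbers. A
second argument identifies $s-1$ of the primitive idempotents. The Q-polynomial
property is then reached through calculations with the eigenmatrices and the
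nonnegativity of the Krein numbers. The first step was extended to unions of
designs by Suda \cite[Theorem 2.6]{S1}, and Roy and Suda
\cite[Section 8]{RS} gave a complex analogue. Suda's later result on the
Q-polynomial property \cite[Theorem 5.10]{S2} relies on \cite{BB} in the
antipodal case.

Here we write down all $s+1$ idempotents at the outset. The scheme and its
Q-polynomial property then appear together, and the parameters follow from
dimensions. This gives a new proof of the two theorems of \cite{BB}.

\begin{theo}\label{main1}
If $X\subset S^{n-1}$ is an antipodal $t$-design of degree $s$ and $t\geq 2s-3$,
then $D_0,\ldots,D_s$ are the adjacency matrices of a symmetric Q-polynomial
association scheme of class $s$.
\end{theo}

The set $\{\alpha_0,\ldots,\alpha_s\}$ is symmetric about $0$. We number it so
that $\alpha_{2i+1}=-\alpha_{2i}$ whenever $2i+1\leq s$. Thus $\alpha_1=-1$, and
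$\alpha_s=0$ if $s$ is even. Define
\[
d_{-2}=d_{-1}=0,\qquad
d_k=\binom{n+k-1}{k}\quad(0\leq k\leq s-2),\qquad
d_{s-1}=d_s=\frac{|X|}{2}.
\]

\begin{theo}\label{main2}
The scheme of Theorem \ref{main1} has a Q-polynomial ordering in which the
eigenmatrices $P,Q$, the multiplicities $m_k$ and the Krein numbers $q_{i,j}^k$
satisfy the following, for $0\leq k\leq s$.
\begin{enumerate}
\item[\rm(1)] $P_1(k)=(-1)^k$.
\item[\rm(2)] $Q_k(2i+1)=(-1)^kQ_k(2i)$ whenever $2i+1\leq s$. Also $Q_k(s)=0$
when $s$ is even and $k$ is odd.
\item[\rm(3)] $m_k=d_k-d_{k-2}$.
\item[\rm(4)] $q_{i,j}^k=0$ when $i+j+k$ is odd.
\item[\rm(5)] $B_1^*=(q_{1,i}^k)$ is tridiagonal with zero diagonal. Its entries
$b_k^*=q_{1,k+1}^k$ $(k<s)$ and $c_k^*=q_{1,k-1}^k$ $(k>0)$ are
\[
b_k^*=m_1\,\frac{d_k-d_{k-1}}{d_k-d_{k-2}},\qquad
c_k^*=m_1\,\frac{d_{k-1}-d_{k-2}}{d_k-d_{k-2}}.
\]
Here $m_1$ is the dimension of the span of $X$, which is $n$ if $s\geq3$.
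\end{enumerate}
\end{theo}

The formulas in (5) are expanded at the end of \S4 into those of
\cite{BB}.\footnote{In the arXiv version of \cite{BB}, part (3) has
$\binom{n+i-3}{s-2}$ for $\binom{n+i-3}{i-2}$, part (4) has ``$=0$'' for ``odd'',
and the index of $b_i^*$ in part (5) is shifted by one for $i\leq s-3$. We state
the versions that are proved there. Part (5) there also takes $m_1=n$, which for
$s\leq2$ requires $X$ to span $\R^n$.}

Several ingredients are borrowed. Completing a family of idempotents by
subtracting its sum from $I$ goes back to Delsarte \cite{D} and to \cite{DGS}.
Suda, Xu and Yu \cite{SXY} similarly subtract from the matrix of the antipodal
relation in a particular coherent configuration. Filtering the functions on $X$
by degree comes from Godsil's polynomial spaces \cite{G}, and Kurihara \cite{K}
describes the Q-polynomial property by the resulting projections. In
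Lemma \ref{key}, the invariance argument is the classical one for zonal
functions, and the interpolating polynomial is the one behind the absolute bound
for antipodal sets \cite{DGS} (see also \cite{XXY}). Our contribution is to
combine these ideas using \emph{homogeneous} polynomials, so that one lemma
yields both theorems.

Section 2 constructs the idempotents. Theorems \ref{main1} and \ref{main2} are
proved in \S3 and \S4.

\section{Basic facts about antipodal sets}

In this section $X$ is any antipodal set of degree $s$. Let $\mathfrak A$ be the
real span of $D_0,\ldots,D_s$. We recall the terminology of \cite{BI}. The $D_i$
form an association scheme when $\mathfrak A$ is closed under matrix
multiplication. The primitive idempotents $E_0=J/|X|,E_1,\ldots,E_s$ then define
$m_k=\operatorname{rank}E_k$ and
\[
D_i=\sum_kP_i(k)E_k,\qquad |X|E_k=\sum_iQ_k(i)D_i,\qquad
|X|\,E_i\circ E_j=\sum_kq_{i,j}^kE_k,
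\]
where $\circ$ is the entrywise product. The ordering is \emph{Q-polynomial} if
each $E_k$ is an entrywise polynomial of degree $k$ in $E_1$.

Give $\R^X$ its standard inner product. The matrix $D_1$ sends a function $f(x)$
to $f(-x)$. Its eigenspaces, the even and the odd functions, are orthogonal and
have dimension $|X|/2$ each.

Let $V_k\subset\R^X$ consist of the restrictions of the homogeneous polynomials
of degree $k$, with $V_{-2}=V_{-1}=0$. Then $D_1$ acts on $V_k$ as $(-1)^k$, and
$V_{k-2}\subset V_k$ because $x\cdot x=1$ on $X$. Let $\Pi_k$ be the orthogonal
projection onto $V_k$, and \emph{define}
\[
E_k=\Pi_k-\Pi_{k-2}\qquad(k\geq0).
\]
This is the orthogonal projection onto $V_k\cap V_{k-2}^\perp$. It annihilates
$V_{k-2},V_{k-4},\ldots$ and all functions of parity opposite to $k$. Hence
\begin{equation}\label{kill}
E_kV_l=0\quad\text{unless }k\in\{l,l-2,l-4,\ldots\}.
\end{equation}
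In particular $E_kE_l=0$ for $l<k$, and by transposition also for $l>k$. So
\begin{equation}\label{idem}
E_kE_l=\delta_{k,l}E_k,\qquad D_1E_k=(-1)^kE_k.
\end{equation}

For a polynomial $f(u)$, write
\[
[f]=\bigl(f(x\cdot y)\bigr)_{x,y\in X}=\sum_{i=0}^s f(\alpha_i)D_i.
\]
As the $\alpha_i$ are distinct, $f\mapsto[f]$ is a linear bijection from the
polynomials of degree at most $s$ onto $\mathfrak A$. Let $\mathcal P_k$ be the
span of $u^k,u^{k-2},u^{k-4},\ldots$, with
$\mathcal P_{-2}=\mathcal P_{-1}=0$. Since $x\mapsto(x\cdot y)^j$ belongs to
$V_j$,
\begin{equation}\label{col}
\text{the columns of $[f]$ lie in $V_k$ whenever $f\in\mathcal P_k$.}
\end{equation}

\section{Proof of Theorem 1.1}

From now on $X$ is also a $t$-design with $t\geq 2s-3$.

\begin{lem}\label{key}
For $0\leq k\leq s$ we have $\dim V_k=d_k$, and $\Pi_k=[K_k]$ for a polynomial
$K_k\in\mathcal P_k$ of degree exactly $k$.
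\end{lem}

\noindent{\bf Proof.} \emph{Case 1: $k\leq s-2$.} Here $s\geq2$, so $n\geq2$.
The homogeneous polynomials of degree $k$ form a space of dimension $d_k$. Give
it the inner product $|X|\int\varphi\psi\,d\sigma$, where $\sigma$ is the
uniform probability measure on $S^{n-1}$, and choose an orthonormal basis
$\{\varphi_i\}$. Since $2k\leq t$, this inner product equals
$\sum_{x\in X}\varphi(x)\psi(x)$. So the $\varphi_i$ restrict to an orthonormal
basis of $V_k$. Thus $\dim V_k=d_k$, and the $(x,y)$-entry of $\Pi_k$ is
\[
\Phi(x,y)=\sum_i\varphi_i(x)\varphi_i(y).
\]
The polynomial $\Phi$ does not depend on the orthonormal basis, and $O(n)$
preserves the inner product. Hence $\Phi(gx,gy)=\Phi(x,y)$ for all $g\in O(n)$.
For unit vectors $x,y$ this gives
\[
\Phi(x,y)=\Phi(ue_1+we_2,\,e_1),\qquad\text{where }u=x\cdot y,\quad w^2=1-u^2,
\]
and $e_1,e_2$ are the first two coordinate vectors. The right side is
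homogeneous of degree $k$ in $(u,w)$, and the reflection $e_2\mapsto-e_2$ shows
that it is even in $w$. Replacing $w^2$ by $1-u^2$ turns it into a polynomial
$K_k\in\mathcal P_k$ with $\Pi_k=[K_k]$. If $K_k$ were in $\mathcal P_{k-2}$,
then (\ref{col}) would give $V_k\subset V_{k-2}$. This is impossible, because
$\dim V_{k-2}\leq d_{k-2}<d_k$.

\emph{Case 2: $k\in\{s-1,s\}$.} The set $\{\alpha_2,\ldots,\alpha_s\}$ is
symmetric about $0$, so
\[
K_k(u)=\frac12\,u^{k-s+1}\prod_{i=2}^s\frac{u-\alpha_i}{1-\alpha_i}
\]
lies in $\mathcal P_k$ and has degree $k$. Its values at the $\alpha_i$ show that
$[K_k]=\frac12\bigl(I+(-1)^kD_1\bigr)$. This is the orthogonal projection onto
the space of all functions with the parity of $k$. That space contains $V_k$,
and it is contained in $V_k$ by (\ref{col}). Hence $\Pi_k=[K_k]$ and
$\dim V_k=|X|/2$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{main1}.}
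Put $v_k=|X|(K_k-K_{k-2})$, where $K_{-2}=K_{-1}=0$. By Lemma \ref{key},
\begin{equation}\label{vk}
|X|E_k=[v_k],\qquad v_k\in\mathcal P_k,\qquad \deg v_k=k\qquad(0\leq k\leq s).
\end{equation}
Therefore $E_0,\ldots,E_s$ is a basis of $\mathfrak A$. By (\ref{idem}),
$\mathfrak A$ is closed under multiplication and the $E_k$ are its primitive
idempotents. We have $E_0=J/|X|$, as $V_0$ consists of the constants. Since
$v_1$ is a nonzero multiple of $u$, (\ref{vk}) says that the ordering is
Q-polynomial. \qed

\section{Proof of Theorem 1.2}

{\bf Proof of (1).} This is the second equation of (\ref{idem}).

\medskip\noindent{\bf Proof of (2).} By (\ref{vk}), $Q_k(i)=v_k(\alpha_i)$ and
$v_k(-u)=(-1)^kv_k(u)$.

\medskip\noindent{\bf Proof of (3).} The rank of $E_k$ is
$\dim V_k-\dim V_{k-2}=d_k-d_{k-2}$.

\medskip\noindent{\bf Proof of (4).} By (\ref{col}), the columns of
$|X|^2E_i\circ E_j=[v_iv_j]$ lie in $V_{i+j}$. Since
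$q_{i,j}^kE_k=|X|E_k(E_i\circ E_j)$, (\ref{kill}) gives
\begin{equation}\label{krein}
q_{i,j}^k=0\quad\text{unless }k\in\{i+j,\,i+j-2,\,\ldots\}.
\end{equation}

\noindent{\bf Proof of (5).} We use two identities valid in every symmetric
scheme:
\[
m_kq_{1,i}^k=m_iq_{1,k}^i,\qquad \sum_iq_{1,i}^k=m_1.
\]
In the first, each side is the sum of the entries of $|X|E_1\circ E_i\circ E_k$.
The second restates $|X|E_1\circ I=m_1I$. The first identity and (\ref{krein})
give $q_{1,i}^k=0$ unless $|i-k|=1$. With $c_0^*=b_s^*=0$, the identities become
\[
m_{k+1}c_{k+1}^*=m_kb_k^*\quad(k<s),\qquad
m_kb_k^*+m_kc_k^*=m_1(d_k-d_{k-2}).
\]
Starting from $c_0^*=0$, induction on $k$ yields
\[
m_kc_k^*=m_1(d_{k-1}-d_{k-2}),\qquad m_kb_k^*=m_1(d_k-d_{k-1}),
\]
as required. Finally $m_1=\dim V_1$ is the dimension of the span of $X$, and it
equals $d_1=n$ when $s\geq3$. \qed

\medskip
To compare with \cite{BB}, let $s\geq2$ and $m_1=n$. We have
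$d_k-d_{k-1}=\binom{n+k-2}{k}$ for $0\leq k\leq s-2$, and $d_s=d_{s-1}$.
Substituting in (5) gives $b_0^*=c_s^*=n$ and
\begin{gather*}
c_k^*=\frac{nk}{n+2k-2},\qquad b_k^*=\frac{n(n+k-2)}{n+2k-2}
\qquad(1\leq k\leq s-2),\\[1mm]
c_{s-1}^*=\frac{2n(n-1)(n+s-4)!}{\Delta},\qquad
b_{s-1}^*=\frac{(s-2)!\,n!\,|X|-2n(n+s-3)!}{\Delta},
\end{gather*}
where $\Delta=2(s-2)!\,(n-1)!\,m_{s-1}=(s-2)!\,(n-1)!\,|X|-2(s-2)(n+s-4)!$.

\section{Concluding remarks}

The design property enters only in Case 1 of Lemma \ref{key}, where it supplies
$s-1$ projections. The other two are $\frac12(I\pm D_1)$, which every antipodal
set of degree $s$ provides. Without antipodality only the projection $I$ is
available in this way, which accounts for the stronger hypothesis in (i).

For $s\geq2$, the inequality $m_s>0$ and the equality $\dim V_{s-1}=|X|/2$ give
\[
\binom{n+s-3}{s-2}<\frac{|X|}{2}\leq\binom{n+s-2}{s-1}.
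\]
When $s=4$ this is the range of sizes in \cite[Appendix 1]{BB}. The $240$ roots
of the lattice $E_8$ attain its upper end, with
$(d_0,\ldots,d_4)=(1,8,36,120,120)$. For them Theorem \ref{main2} gives the
multiplicities $1,8,35,112,84$ and the Krein array
$\{8,7,\frac{32}{5},6;\,1,\frac85,2,8\}$.

\noindent 2020 Mathematics Subject Classification. Primary 05E30; Secondary 05B30.

\smallskip\noindent Key words. Antipodal spherical design, Q-polynomial
association scheme, orthogonal projection, Krein numbers.

\end{document}
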